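\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\title[Exact conditions for the $\alpha$-modulation transform]{The $\alpha$-Modulation Transform: Exact Conditions for Admissibility, Coorbit Theory and Compactly Supported Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

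\begin{abstract}
\noindent
We determine all admissible windows of the $\alpha$-modulation transform, $0<\alpha<1$. A nonzero $\psi\in L^2(\R)$ is admissible exactly when a weighted Abel integral of $|\hat\psi|^2$ is bounded. In particular, the decay $|\hat\psi(\xi)|=O(|\xi|^{-1/2})$ suffices for every $\alpha$, and no smaller exponent does. We also characterize the windows that satisfy the kernel conditions of generalized coorbit theory. For compactly supported windows these conditions reduce to an explicit condition on $|\hat\psi|$. The same condition is necessary and sufficient for all sufficiently dense sampling sets to give Banach frames and atomic decompositions of the corresponding $\alpha$-modulation spaces. The optimal decay exponent and the minimal order of a B-spline window follow.
\end{abstract}

\maketitle

\noindent\textbf{Math Subject Classification:} 42C15, 42C40, 46E35.

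\section{Introduction}

Gabor systems use one bandwidth at all frequencies, whereas the bandwidth of a wavelet is proportional to its frequency. Signals with both oscillatory and transient parts call for a compromise. The $\alpha$-modulation transform provides one by using the bandwidth $(1+|\omega|)^\alpha$ at frequency $\omega$. It comes from a representation of the affine Weyl-Heisenberg group modulo a subgroup \cite{Tor,DFRST}, and its smoothness spaces are the $\alpha$-modulation spaces \cite{Gro}.

Three questions arise for a given window $\psi$. Is it admissible, that is, does it generate a continuous frame? Are its kernels integrable, as coorbit theory \cite{FG,FR} requires? Does sampling produce Banach frames and atomic decompositions? In numerical work one wants the answers for compactly supported windows of low regularity, such as splines of small order.

Dahlke, Fornasier, Rauhut, Steidl and Teschke \cite{DFRST} treated band-limited windows. Speckbacher, Bayer, Dahlke and Balazs \cite{SBDB}, continuing \cite{BBS}, allowed polynomial decay. They proved that $\psi\ne0$ is admissible if $\hat\psi$ is continuous and $O(|\xi|^{-r})$ with
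\begin{equation}\label{old1}
r>\max\Big\{1,\frac{\alpha}{2(1-\alpha)}\Big\}.
\end{equation}
For the frequency weight $(1+|\omega|)^s$ they obtained integrable kernels if $\hat\psi,\hat\psi',\hat\psi''$ are $O(|\xi|^{-r})$ with
\begin{equation}\label{old2}
r>\frac{2+2s+7\alpha-4\alpha^2}{2(1-\alpha)^2}.
\end{equation}
Their discretization result needs one more derivative and one more power of decay.

Frames for $\alpha$-modulation spaces with windows that are not band-limited were also constructed by Fornasier \cite{For}, Nielsen and Rasmussen \cite{NR}, and Voigtlaender \cite{Voi}. Romero, van Velthoven and Voigtlaender \cite{RVV} gave a criterion for the frame operator itself to be invertible on such spaces. For the space $M^{\tau,\alpha}_{1,1}(\R)$ and a window whose Fourier transform has exact order $|\xi|^{-r}$, finiteness of the constant $M_1$ in \cite[Theorem 1.1]{RVV} requires $r>5+(\tau+4\alpha)/(1-\alpha)$. All of these conditions are sufficient ones, and we know of no matching necessary conditions in the literature.

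We prove the following.
\begin{itemize}[leftmargin=18pt]
\item Theorem \ref{T:adm} characterizes admissibility for every $\psi\in L^2(\R)$. It replaces \eqref{old1} by $r\ge1/2$, which is optimal.
\item Theorem \ref{T:compact} shows that, for compactly supported windows, integrability of the kernels and discretization are both equivalent to one explicit condition on $|\hat\psi|$. Under this condition the frame operator is invertible for all sufficiently dense irregular sampling sets.
\item Theorem \ref{T:all} characterizes integrability of the kernels for every $\psi\in L^2(\R)$.
\end{itemize}
As a consequence, \eqref{old2} is replaced, for the kernels and for discretization alike, by the optimal condition
\[
r>\frac{2+2s-\alpha}{2(1-\alpha)}=1+\frac{\tau}{1-\alpha},\qquad \tau=s+\frac\alpha2 .
\]
For $\alpha=1/2$ and $s=0$, the discretization theorem of \cite{SBDB} asks for $r>10$. We need only $r>3/2$, so the piecewise linear B-spline works.

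Like \cite{SBDB}, we stay on the real line and consider the coorbits of weighted $L^p$-spaces, $1\le p\le\infty$. The papers \cite{Voi,RVV} also cover higher dimensions, mixed exponents and fixed frequency nodes, which we do not. For windows without compact support our discretization condition is sufficient and has the optimal exponent, but it is not a characterization.

Section \ref{S:prel} fixes the setting, and Section \ref{S:adm} treats admissibility. Section \ref{S:coorbit} collects the notions from coorbit theory that we need. Section \ref{S:main} contains the results on kernels and frames.

\section{Preliminaries}\label{S:prel}

\subsection{Notation}
We fix $0<\alpha<1$ and $s\ge0$. We write $\br\xi=1+|\xi|$, $t_+=\max\{t,0\}$, $\hat f(\xi)=\int f(x)e^{-2\pi i x\xi}dx$, and
\[
w_t(\omega,\xi)=\max\Big\{\frac{\br\omega}{\br\xi},\frac{\br\xi}{\br\omega}\Big\}^t,\qquad t\ge0 .
\]
The constants in $\lesssim$ and $\asymp$ may depend on $\alpha$ and $s$, and on the window once it is fixed. For examples we fix $g_0\in C_c^\infty(\R)$ with $\hat g_0\ge0$ and $\hat g_0(0)>0$.

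\subsection{The setting for the $\alpha$-transform}
Let $T_xf=f(\cdot-x)$, $M_\omega f=e^{2\pi i\omega\cdot}f$ and $D_af=a^{-1/2}f(\cdot/a)$. Put
\[
\beta(\omega)=\br\omega^{-\alpha},\qquad d\nu=\beta(\omega)\,d\omega,\qquad r_\xi(\omega)=\beta(\omega)(\xi-\omega).
\]
For $z=(x,\omega)\in\R^2$ let $\psi_z=T_xM_\omega D_{\beta(\omega)}\psi$, so that
\[
\widehat{\psi_z}(\xi)=\beta(\omega)^{1/2}e^{-2\pi ix\xi}\,\hat\psi(r_\xi(\omega)).
\]
The $\alpha$-modulation transform of $f$ is $z\mapsto\langle f,\psi_z\rangle$. The window $\psi$ is \emph{admissible} if $Af=\int\langle f,\psi_z\rangle\psi_z\,dz$ defines a bounded and boundedly invertible operator on $L^2(\R)$. For a Borel function $G$ set
\[
m[G](\xi)=\int_\R G(r_\xi(\omega))\,d\nu(\omega).
\]
By Plancherel's theorem in $x$, $A$ is the Fourier multiplier with symbol $m_\psi=m[|\hat\psi|^2]$, see \cite{DFRST}. So admissibility means $m_\psi\asymp1$ almost everywhere.

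As in \cite[Section 3]{SBDB}, for $\omega\neq0$ we have $r_\xi'=-\beta h_\xi$, where
\begin{equation}\label{h}
h_\xi(\omega)=1+\alpha\sgn(\omega)\br\omega^{\alpha-1}r_\xi(\omega)
=1-\alpha+\alpha\,\frac{1+\sgn(\omega)\xi}{\br\omega}.
\end{equation}
The map $r_\xi:\R\to\R$ is onto and has at most three intervals of strict monotonicity. Also $r_{-\xi}(-\omega)=-r_\xi(\omega)$. For $G\ge0$ and a Borel set $\Omega$, substitution gives
\begin{equation}\label{subst}
\int_\Omega G(r_\xi(\omega))\,d\nu(\omega)=\int_\R G(\zeta)\sum_{\omega\in\Omega,\ r_\xi(\omega)=\zeta}\frac{d\zeta}{|h_\xi(\omega)|}.
\end{equation}
We also use the following form of \cite[Lemma 5.8]{DFRST}:
\begin{equation}\label{weight}
w_t(\omega,\xi)\lesssim\br{r_\xi(\omega)}^{t/(1-\alpha)}.
\end{equation}
Indeed, with $\zeta=r_\xi(\omega)$ we have $|\xi-\omega|=|\zeta|\br\omega^\alpha$. Hence $\br\xi\le\br\omega\br\zeta$, and $\br\omega\ge2\br\xi$ implies $\br\omega^{1-\alpha}\le2|\zeta|$.

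\section{Admissibility}\label{S:adm}

For $G\ge0$ and $t>0$ define the Abel integral
\[
\J_\alpha G(t)=\sqrt t\int_0^\infty\frac{G(t+u)+G(-t-u)}{\sqrt{u+(\alpha^{-1}-t)_+^2}}\,du .
\]

\begin{theorem}\label{T:adm}
A window $\psi\in L^2(\R)\setminus\{0\}$ is admissible if and only if $\J_\alpha|\hat\psi|^2\in L^\infty(0,\infty)$. More precisely,
\[
\inf_\xi m_\psi(\xi)\ge\int_\R\frac{|\hat\psi(\zeta)|^2}{1+\alpha|\zeta|}\,d\zeta,
\qquad
\|m_\psi\|_\infty\asymp\|\psi\|_2^2+\big\|\J_\alpha|\hat\psi|^2\big\|_\infty ,
\]
with constants depending only on $\alpha$.
\end{theorem}

The only obstruction is the critical point of $r_\xi$. In \cite{SBDB} a neighbourhood of this point is cut out and estimated separately. We compute its contribution instead. For $\xi>1$ let
\[
t(\xi)=\xi\quad\text{if }\xi\le\frac1\alpha,\qquad
t(\xi)=\frac1\alpha\Big(\frac{\alpha(\xi-1)}{1-\alpha}\Big)^{1-\alpha}\quad\text{if }\xi\ge\frac1\alpha .
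\]
This is an increasing, locally bi-Lipschitz bijection of $(1,\infty)$.

\begin{lemma}\label{L:fold}
Let $G\ge0$ be a Borel function.
\begin{enumerate}[label=(\alph*)]
\item $m[G](\xi)\ge\int G(\zeta)(1+\alpha|\zeta|)^{-1}d\zeta$ for all $\xi$.
\item $m[G](\xi)\asymp\|G\|_1$ for $|\xi|\le1$.
\item For $\xi>1$ and $t=t(\xi)$,
\[
\int_{-\infty}^0G(r_\xi(\omega))\,d\nu(\omega)\asymp\int_t^\infty G(\zeta)\Big(\frac{\zeta}{\zeta-t+(\alpha^{-1}-t)_+^2}\Big)^{1/2}d\zeta .
\]
This remains true if the left integral is restricted to $\br\omega\ge\frac\alpha2\br\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{h}, $|h_\xi|\le1+\alpha|r_\xi|$ for all $\xi$, and $1-\alpha\le h_\xi\le1+\alpha$ if $|\xi|\le1$. So (a) and (b) follow from \eqref{subst}.

For (c), put $y_*=\alpha(\xi-1)/(1-\alpha)$ and $t_*=y_*^{1-\alpha}/\alpha$. Parametrize $\omega<0$ by $v=\br\omega/y_*\in(1/y_*,\infty)$. Then
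\[
r_\xi(\omega)=t_*F(v),\qquad h_\xi(\omega)=(1-\alpha)\Big(1-\frac1v\Big),
\]
where $F(v)=\alpha v^{1-\alpha}+(1-\alpha)v^{-\alpha}$. We have $F(1)=1$ and $F'(v)=\alpha(1-\alpha)v^{-\alpha-1}(v-1)$, and $F(v)\to\infty$ as $v\to\infty$. Therefore
\begin{equation}\label{F}
1-\frac1{F(v)}\asymp\Big(1-\frac1v\Big)^2\quad(v\ge1),\qquad
1-\frac1{F(v)}\lesssim\Big(1-\frac1v\Big)^2\quad(v\le1).
\end{equation}
With $\zeta=r_\xi(\omega)$, this says that $|h_\xi(\omega)|^{-1}\lesssim(\zeta/(\zeta-t_*))^{1/2}$, with equivalence when $v>1$.

Let $\xi\ge1/\alpha$. Then $y_*\ge1$ and $t_*=t$. The branch $v>1$ is mapped bijectively onto $(t,\infty)$, and the branch $v<1$ injectively into $(t,\infty)$. So \eqref{subst} gives the equivalence. The first branch alone gives the lower bound, and on it $\br\omega\ge y_*\ge\frac{\alpha}{1+\alpha}\br\xi$.

Let $1<\xi<1/\alpha$. Then $y_*<1$, so only $v>1$ occurs. The image is $(\xi,\infty)$, and the restriction on $\omega$ is vacuous. Since $\xi=t_*F(1/y_*)$, \eqref{F} gives $\xi-t_*\asymp(1-y_*)^2\asymp(\alpha^{-1}-\xi)^2$. Hence $\zeta-t_*\asymp\zeta-\xi+(\alpha^{-1}-\xi)^2$, as required.
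\end{proof}

\begin{proof}[Proof of Theorem \ref{T:adm}]
For $\xi>1$ and $\omega>0$ we have $h_\xi(\omega)\ge1-\alpha$. These $\omega$ therefore contribute at most $C\|G\|_1$ to $m[G](\xi)$. In Lemma \ref{L:fold}(c) write $\zeta=t+u$ and $\Delta=(\alpha^{-1}-t)_+^2$, and use
\[
\frac t{u+\Delta}\le\frac{t+u}{u+\Delta}\le1+\frac t{u+\Delta}.
\]
Together with the symmetry of $r_\xi$, this gives for every $\xi>1$
\begin{equation}\label{twosided}
\J_\alpha G(t(\xi))\lesssim m[G](\xi)+m[G](-\xi)\lesssim\|G\|_1+\J_\alpha G(t(\xi)).
\end{equation}
For $t\le1$ we have $\J_\alpha G(t)\lesssim\|G\|_1$. Now take $G=|\hat\psi|^2$ and apply Lemma \ref{L:fold}(a) and (b).
\end{proof}

\begin{corollary}\label{C:adm}
Let $\psi\in L^2(\R)\setminus\{0\}$.
\begin{enumerate}[label=(\alph*)]
\item If $\hat\psi$ is locally bounded, for instance if $\psi$ has compact support, then admissibility does not depend on $\alpha\in(0,1)$. It is equivalent to
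\[
\esssup_{t\ge1}\ \sqrt t\int_0^t\frac{|\hat\psi(t+u)|^2+|\hat\psi(-t-u)|^2}{\sqrt u}\,du<\infty .
\]
\item If $|\hat\psi(\xi)|\lesssim\br\xi^{-1/2}$, then $\psi$ is admissible.
\item For each $r<1/2$ there is a compactly supported $\psi\in L^2(\R)\setminus\{0\}$ with $|\hat\psi(\xi)|\lesssim\br\xi^{-r}$ that is not admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the range $u\ge t$ contributes at most $\|\psi\|_2^2$ to $\J_\alpha|\hat\psi|^2(t)$, and both expressions are bounded for $t\le1/\alpha$. Part (b) follows from (a).

For (c) we may assume $r>0$. Put $L_j=2^{2rj}j^{-2}$ and let
\[
G=\sum_{j\ge j_0}2^{-rj}1_{[2^j,2^j+L_j]}\in L^2,
\]
where $j_0$ is so large that $L_j\ge1$ for $j\ge j_0$. Let $\psi=g_0\cdot\F^{-1}G$. Then $\hat\psi=G*\hat g_0\lesssim\br\cdot^{-r}$, and $\hat\psi\gtrsim2^{-rj}$ on the $j$th interval. On the left half of that interval, for large $j$,
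\[
\J_\alpha|\hat\psi|^2\gtrsim2^{j/2-2rj}L_j^{1/2}=2^{(1/2-r)j}/j\longrightarrow\infty.\qedhere
\]
\end{proof}

\begin{remark}
Compact support of $\hat\psi$ alone does not imply admissibility. Let $t_0>1/\alpha$ and $|\hat\psi(\zeta)|^2=(\zeta-t_0)^{-2/3}1_{(t_0,t_0+1)}(\zeta)$. Then $\J_\alpha|\hat\psi|^2(t)\to\infty$ as $t\uparrow t_0$. Statements on band-limited windows therefore need a local assumption, such as boundedness of $\hat\psi$.
\end{remark}

\section{Generalized coorbit theory}\label{S:coorbit}

\subsection{Spaces and kernels}
Let $p_\alpha(y)=\sgn(y)\big((1+(1-\alpha)|y|)^{1/(1-\alpha)}-1\big)$, the inverse of $\omega\mapsto\int_0^\omega\beta$. For $n\in\Z$ put
\[
\omega_n=p_\alpha(n),\quad J_n=[\omega_n,\omega_{n+1}),\quad Q_n=[\omega_{n-1},\omega_{n+1}],\quad\ell_n=|Q_n|.
\]
Then $\nu(J_n)=1$ and $\ell_n\asymp1/\beta(\omega_n)$, and $\br\xi\asymp\br n^{1/(1-\alpha)}$ on $Q_n$. Choose real functions $\chi_n\in C^\infty$ supported in the interior of $Q_n$, with $\sum\chi_n^2=1$ and $|\chi_n^{(k)}|\le C_k\ell_n^{-k}$. The functions
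\[
\hat\varphi_y(\xi)=\ell_n^{-1/2}\chi_n(\xi)e^{-2\pi il\xi/\ell_n},\qquad y=(n,l)\in\Z^2,
\]
define a Parseval frame of $L^2(\R)$. Let $\Hs_{p,t}$ be the space of tempered distributions $f$ with
\[
\|f\|_{\Hs_{p,t}}=\big\|(\br{\omega_n}^t\langle f,\varphi_{n,l}\rangle)_{n,l}\big\|_{\ell^p}<\infty .
\]
This is the $\alpha$-modulation space $M^{t+\alpha(1/p-1/2),\alpha}_{p,p}$, see \cite{BN}. It is the coorbit space of $L^p(\R^2)$ with weight $\br\omega^t$, see \cite{DFRST}. Note that $\Hs_{1,s}\subset L^2(\R)$.

We assign the frequency $\omega$ to $z=(x,\omega)$ and the frequency $\omega_n$ to $y=(n,l)$, and we evaluate $w_s$ at these frequencies. A kernel or matrix $K$ is called \emph{integrable} if $|K|w_s$ has essentially bounded row integrals and column integrals. Since $w_s$ is submultiplicative, products of integrable kernels are integrable. By Schur's test, integrable kernels act boundedly on the $L^p$-spaces with weight $\br\omega^t$, for $1\le p\le\infty$ and $|t|\le s$.

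The coorbit construction in \cite[Section 4]{SBDB} assumes that the Hermitian kernels
\[
K^\kappa_\psi(z,z')=\langle A^{-\kappa}\psi_z,\psi_{z'}\rangle
\]
are integrable for $\kappa=0,1,2$. The kernel $K_\psi^0$ is defined for every $\psi\in L^2(\R)$.

To a bounded operator $T$ on $L^2(\R)$ we attach the matrix $\mathbf T(y',y)=\langle T\varphi_y,\varphi_{y'}\rangle$. This correspondence respects products. If $\mathbf T$ is integrable, then $T$ acts, through $\mathbf T$, boundedly on $\Hs_{p,t}$ for all $p$ and $|t|\le s$, again compatibly with products.

\subsection{Discretization}
Let $B_\delta(x,\omega)$ be the closed rectangle with centre $(x,\omega)$ and half side lengths $\delta\beta(\omega)$ and $\delta/\beta(\omega)$.

\begin{definition}
Let $0<\delta\le1/2$. A \textbf{$\delta$-scheme} is a countable family of points $z_i=(x_i,\eta_i)$ and weights $\mu_i>0$ for which there is a Borel partition $\R^2=\bigcup P_i$ with
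\[
P_i\subset B_\delta(z_i),\qquad\big|\mu_i-|P_i|\big|\le\delta|P_i| .
\]
\end{definition}

Such weights are customary in irregular sampling. They can be taken constant for the covering $\{U^\varepsilon_{j,k}\}$ of \cite[Section 5.2]{SBDB}. Indeed, any choice of points $z_{j,k}\in U^\varepsilon_{j,k}$, with weights $\varepsilon^2$, is an $O(\varepsilon)$-scheme. The partition is
\[
P_{j,k}=\varepsilon\beta(p_\alpha(\varepsilon j))\,[k,k+1)\times[p_\alpha(\varepsilon j),p_\alpha(\varepsilon j+\varepsilon)).
\]

Let $\ell^p_t$ be the space of sequences $c$ such that $(\br{\eta_i}^tc_i)_i$ lies in $L^p$ of the measure $\mu=\sum\mu_i\delta_{z_i}$. Put
\[
\mathsf Cf=(\langle f,\psi_{z_i}\rangle)_i,\qquad\mathsf Dc=\sum_i\mu_ic_i\psi_{z_i},\qquad S=\mathsf D\mathsf C .
\]
For distributions, $\langle f,\psi_z\rangle$ means $\sum_y\langle f,\varphi_y\rangle\langle\varphi_y,\psi_z\rangle$.

\begin{definition}
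The window $\psi$ \textbf{discretizes} if there is $\delta_0>0$ with the following property. For every $\delta$-scheme with $\delta\le\delta_0$, all $1\le p\le\infty$ and all $|t|\le s$, the maps $\mathsf C:\Hs_{p,t}\to\ell^p_t$ and $\mathsf D:\ell^p_t\to\Hs_{p,t}$ are bounded, and $S$ is invertible on $\Hs_{p,t}$.
\end{definition}

In that case $f=S^{-1}\mathsf D\mathsf Cf=\mathsf D\mathsf CS^{-1}f$. So $\{\psi_{z_i}\}$ is a Banach frame and an atomic decomposition for all these spaces.

\section{Generalized coorbit theory for the $\alpha$-transform}\label{S:main}

\subsection{The results}
Put $\tau=s+\alpha/2$ and $\sigma=\tau/(1-\alpha)>0$. For $G\ge0$ define $\|G\|_{[\sigma]}=\int G(\zeta)\br\zeta^\sigma d\zeta$ and
\[
N(G)=\|G\|_{[\sigma]}+\sup_{t>0}\ \sqrt t\int_0^\infty\frac{G(t+u)+G(-t-u)}{\sqrt{1+u}}\,du .
\]
If $\sigma\ge1/2$, the first term dominates the second.

\begin{theorem}\label{T:compact}
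For every $a>0$ there is $\delta_1=\delta_1(\alpha,s,a)>0$ such that the following are equivalent for all $\psi\in L^2(\R)\setminus\{0\}$ supported in $[-a,a]$.
\begin{enumerate}[label=(\roman*)]
\item $N(|\hat\psi|)<\infty$.
\item $K^0_\psi$ is integrable.
\item $\psi$ is admissible and $K^\kappa_\psi$ is integrable for every $\kappa\in\Z$.
\item $\psi$ discretizes.
\item $\mathsf C:\Hs_{1,s}\to\ell^1_s$ is bounded for some $\delta$-scheme with $\delta\le\delta_1$.
\end{enumerate}
\end{theorem}

The next two theorems make no assumption on the support. The labels (i)--(iv) keep their meaning.

\begin{theorem}\label{T:suff}
Let $\psi\in L^2(\R)\setminus\{0\}$.
\begin{enumerate}[label=(\alph*)]
\item If $\hat\psi\in W^{2,1}_{\rm loc}$ and $N(|\hat\psi|+|\hat\psi'|+|\hat\psi''|)<\infty$, then (iii) and (iv) hold.
\item Condition (ii) implies (i).
\end{enumerate}
\end{theorem}

Let $\|F\|_\F=\|\F^{-1}F\|_1$. This algebra norm is invariant under conjugation and affine changes of variable. Let $\|F\|_{\F(I)}$ be the infimum of this norm over all functions that agree with $F$ on the interval $I$. Put
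\[
u_\omega(\xi)=\hat\psi(r_\xi(\omega)),\quad\Lambda(\omega,n)=\|\chi_nu_\omega\|_\F,\quad
W(\omega,\eta)=\Big(\frac{\br\omega}{\br\eta}\Big)^{\alpha/2}w_s(\omega,\eta).
\]

\begin{theorem}\label{T:all}
For every $\psi\in L^2(\R)\setminus\{0\}$, conditions (ii) and (iii) are both equivalent to
\begin{equation}\label{lin}
\sup_n\int W(\omega,\omega_n)\Lambda(\omega,n)\,d\nu(\omega)+\sup_\omega\sum_nW(\omega_n,\omega)\Lambda(\omega,n)<\infty .
\end{equation}
\end{theorem}

For $b\ge0$, let $M^1_b$ be the weighted Feichtinger algebra, defined by $\sum_{m\in\Z}\br m^b\|\hat\psi\|_{\F([m,m+2])}<\infty$.

\begin{corollary}\label{C:sharp}
\begin{enumerate}[label=(\alph*)]
\item Let $\psi\ne0$, $\hat\psi\in C^2$ and $|\hat\psi^{(k)}(\xi)|\lesssim\br\xi^{-r}$ for $k=0,1,2$. If
\[
r>1+\sigma=\frac{2+2s-\alpha}{2(1-\alpha)},
\]
then (i)--(iv) hold. For $r=1+\sigma$ there is a compactly supported window of this kind for which they all fail.
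\item The cardinal B-spline of order $n$ satisfies (i)--(iv) if and only if $n>1+\sigma$.
\item All nonzero $\psi\in M^1_b$ satisfy (iii) if and only if $b\ge\max\{\sigma,1/2\}$.
\end{enumerate}
\end{corollary}

\noindent\textit{Idea of the proofs.}
We compare $\psi_z$ with the band-limited frame $\varphi_y$. All resulting sums are controlled by the first term of $N$, except near the critical point of $r_\xi$, where the second term is needed.

For discretization we split the window into a band-limited part and a tail, as in \cite{For}. The usual perturbation argument is not available, because the tail need not become small with respect to $N$. For example, if $\sigma<1/2$, then $g_0(x)\sum_{j\ge0}2^{-j/2}e^{2\pi i2^jx}$ satisfies (i), but its tails do not tend to zero. We show instead that a fixed \emph{power} of the error operator is small. This step is in the spirit of the spectral radius estimates of Barnes \cite{Bar}.

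\subsection{Integrability of the kernels}
We begin with a property of $N$. Distinguishing $t\le2|h|$ and $t>2|h|$ gives $N(G(\cdot-h))\lesssim\br h^{\sigma+1/2}N(G)$. Hence
\begin{equation}\label{conv}
N(G*\Theta)\lesssim N(G)\int\Theta(h)\br h^{\sigma+1/2}dh,\qquad\Theta\ge0 .
\end{equation}

An \emph{envelope} is a function $E\ge0$ that is constant on each interval $[m,m+1)$, $m\in\Z$. For an envelope, $E(t+u)\le\int_{t-1}^{t+2}E$ when $0\le u\le1$. So $\J_\alpha E\lesssim N(E)$, and \eqref{twosided} and Lemma \ref{L:fold}(b) give
\begin{equation}\label{mE}
m[E](\xi)\lesssim N(E)\qquad\text{for every }\xi .
\end{equation}
If $\hat\phi\in W^{2,1}_{\rm loc}$, we define the envelope
\[
E_\phi(\zeta)=\int_{\lfloor\zeta\rfloor-1}^{\lfloor\zeta\rfloor+2}\big(|\hat\phi|+|\hat\phi'|+|\hat\phi''|\big).
\]
Then $|\hat\phi|+|\hat\phi'|\lesssim E_\phi(\zeta)$ on $[\zeta-1,\zeta+1]$. By \eqref{conv}, the hypothesis of Theorem \ref{T:suff}(a) implies $N(E_\psi)<\infty$.

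For $z=(x,\omega)$ and $y=(n,l)$, let $I(\omega,n)=\{r_\xi(\omega):\xi\in Q_n\}$. This is an interval of length
\[
\theta=\beta(\omega)\ell_n\asymp(\br{\omega_n}/\br\omega)^\alpha .
\]
Given an envelope $E$, let $e(\omega,n)=\theta^{-1}\int_{I(\omega,n)}E$ and
\[
\Gamma_E(z,y)=\theta^{1/2}\,e(\omega,n)\Big(1+\frac{|x-l/\ell_n|}{\max\{\beta(\omega),1/\ell_n\}}\Big)^{-2}.
\]

\begin{lemma}\label{L:point}
We have $|\langle\varphi_y,\phi_z\rangle|\lesssim\Gamma_{E_\phi}(z,y)$, with a constant independent of $\phi$.
\end{lemma}

\begin{proof}
Write $I=I(\omega,n)$, $E=E_\phi$ and $\lambda=(x-l/\ell_n)/\beta(\omega)$. The substitution $\zeta=r_\xi(\omega)$ gives
\[
|\langle\varphi_y,\phi_z\rangle|=\theta^{-1/2}\Big|\int\tilde\chi(\zeta)\overline{\hat\phi(\zeta)}e^{2\pi i\lambda\zeta}d\zeta\Big|,
\]
where $\tilde\chi$ is supported in $I$ and $|\tilde\chi^{(k)}|\lesssim\theta^{-k}$.

If $\theta\ge1$, both $\|\tilde\chi\hat\phi\|_1$ and $\|(\tilde\chi\hat\phi)''\|_1$ are $\lesssim\int_IE$. If $\theta\le1$, then
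\[
\|\tilde\chi\hat\phi\|_1\lesssim\theta\inf_IE\le\int_IE,\qquad
\|(\tilde\chi\hat\phi)''\|_1\lesssim\theta^{-1}\inf_IE\le\theta^{-2}\int_IE .
\]
Two integrations by parts therefore bound the integral by a constant times $\min\{1,\max\{1,\theta^{-2}\}\lambda^{-2}\}\int_IE$. This is the claim.
\end{proof}

Let $U_{j,k}=\beta(\omega_j)[k,k+1)\times J_j$ and
\[
\gamma_E(j,n)=\sup_l\sum_k\sup_{z\in U_{j,k}}\Gamma_E(z,(n,l))\,w_s(z,(n,l)).
\]
Fix a large constant $L=L(\alpha)$. We call the pair $(j,n)$ \emph{low} if $\br{\omega_j}<\br{\omega_n}/L$. We call it \emph{critical}, and write $(j,n)\in\Crit$, if
\[
L^{-1}\le\br{\omega_j}/\br{\omega_n}\le L\quad\text{and}\quad\omega\omega_n<0\text{ in the interior of }J_j .
\]

\begin{lemma}\label{L:sums}
For every envelope $E$, uniformly in the free indices:
\begin{enumerate}[label=(\alph*)]
\item $\sum_y\Gamma_E(z,y)w_s(z,y)\lesssim\|E\|_{[\sigma]}$;
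\item $\sum_{j:(j,n)\notin\Crit}\gamma_E(j,n)\lesssim\|E\|_{[\sigma]}$;
\item $\sum_{j:(j,n)\in\Crit}\gamma_E(j,n)\lesssim N(E)$;
\item $\sum_{n:(j,n)\in\Crit}\gamma_E(j,n)\lesssim\br j^{-\sigma}\|E\|_{[\sigma]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\max\{\theta,\theta^{-1}\}^{1/2}w_s\asymp w_\tau$. By \eqref{weight}, $w_\tau(\omega,\omega_n)\lesssim\br\zeta^\sigma$ for $\zeta\in I(\omega,n)$.

Summing over $l$ produces the factor $\max\{\theta,1\}$. Hence
\[
\sum_l\Gamma_Ew_s\lesssim w_\tau(\omega,\omega_n)\,\theta\,e(\omega,n)\lesssim\int_{I(\omega,n)}E(\zeta)\br\zeta^\sigma d\zeta .
\]
For fixed $\omega$, the intervals $I(\omega,n)$ have bounded overlap. This proves (a).

Summing over $k$ produces the factor $\max\{1,\theta^{-1}\}$. Hence
\begin{equation}\label{gam}
\gamma_E(j,n)\lesssim w_\tau(\omega_j,\omega_n)\sup_{\omega\in J_j}e(\omega,n).
\end{equation}

\emph{Low pairs.} Here $\theta\gtrsim1$, so $\gamma_E(j,n)\lesssim\int_{Z_j}E(\zeta)\br\zeta^\sigma d\zeta$, where $Z_j=\bigcup_{\omega\in J_j}I(\omega,n)$. We claim that for fixed $n$ these sets $Z_j$ have bounded overlap.

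Suppose $r_\xi(\omega)=r_{\xi'}(\omega')=\zeta$, where $\xi,\xi'\in Q_n$ and $\omega,\omega'$ have the same sign and belong to low intervals. Put $Y=\br{\omega_n}$ and $M=\br\omega$. For large $L$ we have $|\zeta|\br\omega^\alpha=|\xi-\omega|\asymp Y$, and likewise for $\omega'$. Thus $\br{\omega'}\asymp M$, with constants independent of $L$. The mean value theorem gives
\[
\frac YM|\omega-\omega'|\lesssim|\zeta|\,\big|\br\omega^\alpha-\br{\omega'}^\alpha\big|
=|(\xi-\omega)-(\xi'-\omega')|\le\ell_n+|\omega-\omega'| .
\]
Since $Y/M\gtrsim L$, the last term can be absorbed. So $|\omega-\omega'|\lesssim MY^{\alpha-1}\lesssim M^\alpha$, and only boundedly many $J_j$ can occur. This proves the claim. The low pairs therefore contribute $\lesssim\|E\|_{[\sigma]}$ to (b).

\emph{Other pairs.} For $(\omega,\xi)\in J_j\times Q_n$ we now have $|h_\xi(\omega)|\lesssim1$ and $\theta\lesssim1$. So $r_\xi(\omega)$ varies by at most a constant $d=d(\alpha)$ on this rectangle. Let $\tilde E=\sum_{|m|\le d+1}E(\cdot+m)$. Then $\|\tilde E\|_{[\sigma]}\lesssim\|E\|_{[\sigma]}$ and $N(\tilde E)\lesssim N(E)$. By \eqref{gam},
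\begin{equation}\label{gam2}
\gamma_E(j,n)\lesssim w_\tau(\omega,\xi)\tilde E(r_\xi(\omega))\qquad\text{for all }(\omega,\xi)\in J_j\times Q_n .
\end{equation}
Take $\xi=\omega_n$ and integrate over $J_j$ with respect to $\nu$.

If the pair is not critical, then either $\omega\omega_n\ge0$ on $J_j$ or $\br{\omega_j}>L\br{\omega_n}$. In both cases $h_{\omega_n}\ge(1-\alpha)/2$ on $J_j$, by \eqref{h}. So \eqref{subst} and \eqref{weight} complete the proof of (b). If the pair is critical, then $w_\tau\lesssim1$, and (c) follows from \eqref{mE}.

For (d), take $\omega=\omega_j$ in \eqref{gam2} and average over $\xi\in Q_n$. Since $\theta\asymp1$, we get $\gamma_E(j,n)\lesssim\int_{I(\omega_j,n)}\tilde E$. We have $\omega_j\xi\le0$ for $\xi\in Q_n$, so $\br\zeta\ge\br{\omega_j}^{1-\alpha}\asymp\br j$ on $I(\omega_j,n)$. Summing over $n$ gives (d).
\end{proof}

Let $\mu$ be Lebesgue measure or the measure of a $\delta$-scheme. Then $\mu(U_{j,k})\lesssim1$, because the sets $P_i$ with $z_i\in U_{j,k}$ lie in a rectangle of bounded area. Parts (b) and (c) give
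\begin{equation}\label{row}
\int\Gamma_E(z,y)w_s(z,y)\,d\mu(z)\lesssim N(E).
\end{equation}
So the kernel $\langle\varphi_y,\phi_z\rangle$ is integrable with respect to $\mu$ whenever $N(E_\phi)<\infty$.

\begin{lemma}\label{L:mult}
Let $\psi\ne0$ and $N(E_\psi)<\infty$. Then $m_\psi\asymp1$ and $|m_\psi'|\lesssim\beta$. For each $\kappa\in\Z$ the matrix of $A^\kappa$ is integrable and vanishes for $|n-n'|>1$.
\end{lemma}

\begin{proof}
Let $E=E_\psi$. By \eqref{h}, $|h_\xi(\omega)|<(1-\alpha)/2$ implies $\br\omega\asymp\br\xi$. We use \eqref{mE} on this set, and \eqref{subst} and \eqref{weight} on its complement. This gives
\[
\int w_\tau(\omega,\xi)E(r_\xi(\omega))\,d\nu(\omega)\lesssim N(E).
\]
The integrand is bounded, since $E(\zeta)\lesssim\br\zeta^{-\sigma}$. Hence $m_\psi\lesssim1$, and the lower bound is in Theorem \ref{T:adm}. As $2\tau\ge\alpha$, we have $\beta(\omega)\le\beta(\xi)w_\tau(\omega,\xi)^2$. So
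\[
\int\big|\partial_\xi|\hat\psi(r_\xi(\omega))|^2\big|\,d\nu(\omega)
\lesssim\beta(\xi)\int\big(w_\tau(\omega,\xi)E(r_\xi(\omega))\big)^2d\nu(\omega)\lesssim\beta(\xi).
\]
By Fubini's theorem, $m_\psi$ is locally Lipschitz with $|m_\psi'|\lesssim\beta$.

The function $F=m_\psi^\kappa\chi_n\chi_{n'}$ vanishes if $|n-n'|>1$. Otherwise $|F|\lesssim1$ and $|F'|\lesssim1/\ell_n$. Integration by parts and Parseval's identity on $Q_{n'}$ give
\[
\sum_{l'}\big(1+|l'-l\ell_{n'}/\ell_n|^2\big)\,|\langle A^\kappa\varphi_{n,l},\varphi_{n',l'}\rangle|^2\lesssim1 .
\]
The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of (iii) in Theorem \ref{T:suff}(a)]
The window is admissible by Lemma \ref{L:mult}. The identity
\[
K^\kappa_\psi(z,z')=\sum_{y,y'}\langle\psi_z,\varphi_y\rangle\langle A^{-\kappa}\varphi_y,\varphi_{y'}\rangle\langle\varphi_{y'},\psi_{z'}\rangle
\]
writes $K_\psi^\kappa$ as a product of three integrable kernels.
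\end{proof}

\subsection{Invertibility of the frame operator}

\begin{proof}[Proof of (iv) in Theorem \ref{T:suff}(a)]
Lemmata \ref{L:point} and \ref{L:sums} and \eqref{row} show that $\mathsf C$ and $\mathsf D$ are bounded, uniformly over all schemes. It remains to invert $S$.

We work with the submultiplicative one-sided norm
\[
\|\mathbf T\|_*=\sup_y\sum_{y'}|\mathbf T(y',y)|\,w_s(y',y).
\]
For two windows $\phi,\phi'$ let
\[
S_{\phi,\phi'}f=\sum_i\mu_i\langle f,\phi_{z_i}\rangle\phi'_{z_i},\qquad
A_{\phi,\phi'}f=\int\langle f,\phi_z\rangle\phi'_z\,dz .
\]
By \eqref{row} and Lemma \ref{L:sums}(a),
\begin{equation}\label{mixed}
\|\mathbf S_{\phi,\phi'}\|_*+\|\mathbf A_{\phi,\phi'}\|_*\le C\,N(E_\phi)\,\|E_{\phi'}\|_{[\sigma]},
\end{equation}
with $C$ independent of the windows and of the scheme.

\emph{Step 1: band-limited windows.} Suppose $\hat\phi,\hat\phi'\in W^{2,1}$ have compact support. We show that $\|\mathbf S_{\phi,\phi'}-\mathbf A_{\phi,\phi'}\|_*\to0$ as $\delta\to0$, uniformly over all $\delta$-schemes.

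For $z=(x,\omega)\in B_\delta(z_i)$ we have $\phi_z=c\,(U\phi)_{z_i}$. Here $|c|=1$, the number $c$ does not depend on $\phi$, and
\begin{equation}\label{U}
U=T_{(x-x_i)/\beta(\eta_i)}\,M_{\beta(\eta_i)(\omega-\eta_i)}\,D_{\beta(\omega)/\beta(\eta_i)} .
\end{equation}
The three parameters are within $O(\delta)$ of $0,0,1$. Hence $\widehat{U\phi}\to\hat\phi$ in $W^{2,1}$, uniformly in $z$ and $i$, with supports in a fixed interval. The same holds for $\phi'$. Split the integral defining $A_{\phi,\phi'}$ over the sets $P_i$, and note that the phases $c$ cancel. Lemma \ref{L:point} gives
\[
|\mathbf S_{\phi,\phi'}-\mathbf A_{\phi,\phi'}|(y',y)\le o(1)\sum_i\mu_i\,\Gamma_{E_0}(z_i,y)\,\Gamma_{E_0}(z_i,y'),
\]
where the envelope $E_0$ is the indicator function of a fixed interval. Now apply \eqref{row} and Lemma \ref{L:sums}(a).

\emph{Step 2: splitting.} Fix $\vartheta\in C_c^\infty(-2,2)$ with $\vartheta=1$ on $[-1,1]$. For $R\ge1$ write $\psi=\psi^{<R}+\psi^{>R}$, where $\F\psi^{<R}=\vartheta(\cdot/R)\hat\psi$. The envelopes of both parts are $\lesssim E_\psi$, uniformly in $R$, and
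\[
\epsilon(R):=\|E_{\psi^{>R}}\|_{[\sigma]}\longrightarrow0\qquad(R\to\infty).
\]
Let $\rho\ge1$ and $R\ge2\rho$. The operator $A_{\phi,\phi'}$ has the symbol $m[\overline{\hat\phi}\hat\phi']$, so $A_{\psi^{>R},\psi^{<\rho}}=0$. Therefore
\[
S-A=(S-A)_{\psi,\psi^{>\rho}}+(S-A)_{\psi^{<R},\psi^{<\rho}}+S_{\psi^{>R},\psi^{<\rho}} .
\]
Let $j_i$ be the index with $\eta_i\in J_{j_i}$. For $y=(n,l)$, define the critical part of the last term by
\[
\mathbf F_0(y',y)=\sum_{i:\,(j_i,n)\in\Crit}\mu_i\,\langle\varphi_y,\psi^{>R}_{z_i}\rangle\langle\psi^{<\rho}_{z_i},\varphi_{y'}\rangle .
\]
By Lemma \ref{L:sums}(a)--(c), $\|\mathbf F_0\|_*\lesssim1$, and the rest of the last term has norm $\lesssim\epsilon(R)$.

Put $X=I-A^{-1}S$ and $\mathbf F=-\mathbf A^{-1}\mathbf F_0$, where $\mathbf A^{-1}$ is the matrix of $A^{-1}$. By Lemma \ref{L:mult}, \eqref{mixed} and Step 1, we have $\mathbf X=\mathbf F+\mathbf Y$ with
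\begin{equation}\label{FY}
\|\mathbf F\|_*\le C_1,\qquad\|\mathbf Y\|_*\le C_1\big(\epsilon(\rho)+\epsilon(R)\big)+o(1).
\end{equation}
Here $C_1$ is independent of $\rho$, $R$ and the scheme, and $o(1)\to0$ as $\delta\to0$ for fixed $\rho$ and $R$.

\emph{Step 3: a power of $\mathbf F$ is small.} Consider the block norms
\[
H(n',n)=w_s(\omega_{n'},\omega_n)\sup_l\sum_{l'}|\mathbf F((n',l'),(n,l))| .
\]
By \eqref{weight}, the inequality $|r_\xi(\omega)|\le2\rho$ forces $\omega$ and $\xi$ to have $\nu$-distance $O_\rho(1)$. So $\langle\psi^{<\rho}_{z_i},\varphi_{n',l'}\rangle=0$ unless $|j_i-n'|=O_\rho(1)$. Since $\mathbf A^{-1}$ is block tridiagonal, there is a number $d_\rho$ with
\[
H(n',n)\lesssim\sum_{j:\ |j-n'|\le d_\rho,\ (j,n)\in\Crit}\gamma_{E_{\psi^{>R}}}(j,n).
\]
Thus $H(n',n)=0$ unless $\br n\asymp\br{n'}$, with constants depending on $\rho$. By Lemma \ref{L:sums}(d),
\[
\sum_nH(n',n)\le C_\rho\,\epsilon(R)\br{n'}^{-\sigma}.
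\]
By induction, the matrix powers of $H$ satisfy
\[
\sum_nH^q(n',n)\le C_{\rho,q}\,\epsilon(R)^q\br{n'}^{-q\sigma}.
\]
Fix an integer $q>1/\sigma$. The block norms of $\mathbf F^q$ are at most $H^q$, so
\begin{equation}\label{power}
\|\mathbf F^q\|_*\le\sup_n\sum_{n'}H^q(n',n)\le C_{\rho,q}\,\epsilon(R)^q\sum_{n'}\br{n'}^{-q\sigma}=C'_\rho\,\epsilon(R)^q .
\end{equation}

\emph{Step 4: conclusion.} We have
\[
\|\mathbf X^q\|_*\le\|\mathbf F^q\|_*+q\|\mathbf Y\|_*(C_1+\|\mathbf Y\|_*)^{q-1}.
\]
Choose first $\rho$ large, then $R$ large, and then $\delta_0$ small. By \eqref{FY} and \eqref{power}, we obtain $\|\mathbf X^q\|_*\le1/2$ for all $\delta$-schemes with $\delta\le\delta_0$. Hence $\sum_{m\ge0}\|\mathbf X^m\mathbf A^{-1}\|_*<\infty$.

Each operator $X^mA^{-1}=A^{-1}(I-SA^{-1})^m$ is self-adjoint. So the row sums of its matrix obey the same bound as the column sums. Consequently $B=\sum_mX^mA^{-1}$ converges in operator norm on $L^2(\R)$, is self-adjoint, and has an integrable matrix. Moreover $BS=\sum_mX^m(I-X)=I$, and taking adjoints gives $SB=I$. Thus $B$ inverts $S$ on every $\Hs_{p,t}$ with $|t|\le s$.
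\end{proof}

\subsection{Necessity}

\begin{lemma}\label{L:nec}
Let $G\ge0$ be a Borel function such that
\[
\esssup_\xi\int_{\br\omega\ge\frac\alpha2\br\xi}\Big(\frac{\br\omega}{\br\xi}\Big)^\tau G(r_\xi(\omega))\,d\nu(\omega)<\infty .
\]
Then $N(G)<\infty$.
\end{lemma}

\begin{proof}
For $|\xi|\le1$ the integral extends over $\R$. Moreover $h_\xi\asymp1$ and $\br{r_\xi(\omega)}\le2\br\omega^{1-\alpha}$. So \eqref{subst} gives $\|G\|_{[\sigma]}<\infty$.

For $|\xi|\ge1/\alpha$, Lemma \ref{L:fold}(c) and symmetry bound the expression under the supremum in $N(G)$ for almost all $t\ge1/\alpha$. Since $G\in L^1$, this expression is continuous in $t$, and it is bounded for $t\le1/\alpha$.
\end{proof}

As a function of $x$, the kernel $K^\kappa_\psi((x,\omega),(x',\eta))$ is a translate of the Fourier transform of $\beta(\omega)^{1/2}\beta(\eta)^{1/2}m_\psi^{-\kappa}u_\omega\overline{u_\eta}$. Hence
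\begin{equation}\label{Knorm}
\iint|K^\kappa_\psi|\,w_s\,dx\,d\omega=\int W(\omega,\eta)\,\|m_\psi^{-\kappa}u_\omega\overline{u_\eta}\|_\F\,d\nu(\omega).
\end{equation}
The kernel $K_\psi^0$ is continuous. So under (ii), Fatou's lemma shows that \eqref{Knorm} with $\kappa=0$ is bounded by some $C_0$ for \emph{every} $\eta$.

\begin{proof}[Proof of Theorem \ref{T:suff}(b)]
We have $\|\cdot\|_\infty\le\|\cdot\|_\F$ and $W(\omega,\eta)\ge(\br\omega/\br\eta)^\tau$. By Fubini's theorem, for almost all $(\xi,\eta)$,
\[
|\hat\psi(r_\xi(\eta))|\int\Big(\frac{\br\omega}{\br\eta}\Big)^\tau|\hat\psi(r_\xi(\omega))|\,d\nu(\omega)\le C_0 .
\]
Choose a bounded set $Z$ of positive measure on which $|\hat\psi|\ge c>0$. For each $\xi$, the set $\{\eta:r_\xi(\eta)\in Z\}$ has positive measure by Lemma \ref{L:fold}(a). On it, $\br\eta\asymp\br\xi$ by \eqref{weight}. Hence Lemma \ref{L:nec} applies to $G=|\hat\psi|$.
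\end{proof}

\begin{proof}[Proof of Theorem \ref{T:compact}]
Choose $g\in C_c^\infty(\R)$ with $g=1$ on $[-a',a']$, where $a'\ge a$ is large and depends only on $a$ and $\alpha$. Then $\hat\psi^{(k)}=\hat\psi*\hat g^{(k)}$. By \eqref{conv}, condition (i) implies the hypothesis of Theorem \ref{T:suff}(a), and hence (iii) and (iv). Clearly (iii) implies (ii), and (iv) implies (v). Also (ii) implies (i), by Theorem \ref{T:suff}(b). It remains to show that (v) implies (i).

We test $\mathsf C$ on $g_{(0,\xi)}$. By Lemmata \ref{L:point} and \ref{L:sums}(a), this function has $\Hs_{1,s}$-norm $\lesssim\br\xi^s$. Let
\[
\Omega_\xi=\big\{(x,\omega):|x|\le\beta(\xi),\ \br\omega\ge\tfrac\alpha2\br\xi\big\}.
\]
Suppose $(x,\omega)\in P_i\cap\Omega_\xi$. Then $\br{\eta_i}\asymp\br\omega$, and $\psi_{z_i}$ is supported in $[-a'\beta(\xi),a'\beta(\xi)]$. On this interval $g_{(0,\xi)}$ is a pure exponential. Therefore
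\[
|\langle g_{(0,\xi)},\psi_{z_i}\rangle|=\big(\beta(\eta_i)/\beta(\xi)\big)^{1/2}\,|\hat\psi(r_\xi(\eta_i))| .
\]
Between $\omega$ and $\eta_i$ we have $|h_\xi|\lesssim1$. So $|r_\xi(\eta_i)-r_\xi(\omega)|\le C_2\delta$, with $C_2=C_2(\alpha)$. Let $G(\zeta)=\min_{|h|\le C_2\delta}|\hat\psi(\zeta+h)|$. Then (v) gives
\begin{align*}
\br\xi^s&\gtrsim\iint_{\Omega_\xi}\Big(\frac{\beta(\omega)}{\beta(\xi)}\Big)^{1/2}\br\omega^s\,G(r_\xi(\omega))\,dx\,d\omega\\
&=2\br\xi^s\int_{\br\omega\ge\frac\alpha2\br\xi}\Big(\frac{\br\omega}{\br\xi}\Big)^\tau G(r_\xi(\omega))\,d\nu(\omega).
\end{align*}
By Lemma \ref{L:nec}, $N(G)<\infty$.

Let $\Theta(\zeta)=\sup_{|h|\le1}|\hat g'(\zeta+h)|$, which is rapidly decreasing. If $C_2\delta\le1$, the mean value theorem gives
\[
|\hat\psi|\le G+C_2\delta\,|\hat\psi|*\Theta .
\]
Since $\hat\psi$ is bounded, we may iterate this when $C_2\delta\|\Theta\|_1<1$. We obtain $|\hat\psi|\le\sum_{m\ge0}(C_2\delta)^m\,G*\Theta^{*m}$. By \eqref{conv}, this series has finite $N$-norm if $\delta\le\delta_1(\alpha,s,a)$.
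\end{proof}

\subsection{Arbitrary windows}
Consider the Banach algebra $\M$ with norm
\[
\|F\|_\M=\sup_n\|F\|_{\F(Q_n)}\asymp\sup_n\|\chi_nF\|_\F .
\]
The classical inequality $\|F\|_\F^2\lesssim\|F\|_2\|F'\|_2$ gives
\begin{equation}\label{Mlip}
\|F\|_\infty\le\|F\|_\M\lesssim\|F\|_\infty+\|F'/\beta\|_\infty .
\end{equation}
Suppose $F$ is supported in a fixed compact interval. By \eqref{weight}, only those $\omega$ at bounded $\nu$-distance from $\xi$ contribute to $m[F](\xi)$. Hence
\begin{equation}\label{Mcpt}
\|m[F]\|_\M\lesssim\|F\|_\F,\qquad\text{and}\qquad|m[F]'|\lesssim\beta\,\|F'\|_\infty\quad\text{if }F\in C^1 .
\end{equation}
We also use the envelope $E^\F(\zeta)=\|\hat\psi\|_{\F([\lfloor\zeta\rfloor-2,\lfloor\zeta\rfloor+3])}$. A partition of unity by integer translates of a bump function shows that
\begin{equation}\label{Lam}
\Lambda(\omega,n)\lesssim\|\hat\psi\|_{\F(I(\omega,n))}\lesssim\max\{1,\theta^{-1}\}\int_{I(\omega,n)}E^\F .
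\end{equation}

\begin{proof}[Proof of Theorem \ref{T:all}]
Clearly (iii) implies (ii).

\emph{(ii) implies \eqref{lin}.} We first show that $\hat\psi$ is locally in $\F L^1$. Fix $\xi_0$. The map $r_{\xi_0}$ is onto, and it is a smooth local diffeomorphism outside at most two points. So there is a test function $\Theta$, supported near a regular point, such that $G(\xi)=\int\Theta(\omega)u_\omega(\xi)\,d\omega$ does not vanish at $\xi_0$. The substitution $\zeta=r_\xi(\omega)$ shows that $G$ is smooth near $\xi_0$. By \eqref{Knorm} with $\eta=0$, we have $G\overline{\hat\psi}\in\F L^1$. Hence $\hat\psi$ agrees near $\xi_0$ with an element of $\F L^1$.

In particular $\hat\psi$ is continuous. Choose a nonzero $F\in C_c^\infty$, $F\ge0$, supported in $\{\hat\psi\ne0\}$, and put $F_\eta(\xi)=F(r_\xi(\eta))$. By Wiener's lemma, $F/\overline{\hat\psi}\in\F L^1$. Thus $\|F_\eta u_\omega\|_\F\lesssim\|u_\omega\overline{u_\eta}\|_\F$. By Lemma \ref{L:fold}(a), \eqref{Mlip} and \eqref{Mcpt}, we have $1/m[F]\in\M$. The identity $\chi_n=\int\chi_n\,m[F]^{-1}F_\eta\,d\nu(\eta)$ now gives
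\[
\Lambda(\omega,n)\lesssim\int_{[\omega_{n-d},\,\omega_{n+d}]}\|u_\omega\overline{u_\eta}\|_\F\,d\nu(\eta)
\]
for some integer $d$. On this interval $\br\eta\asymp\br{\omega_n}$. So both terms of \eqref{lin} are bounded by a multiple of $C_0$.

\emph{\eqref{lin} implies (iii).} Fix $T>0$ and take $\omega$ very large. The intervals $I(\omega,n)$ that meet $[-T-3,T+3]$ have length $\asymp1$, and for them $W(\omega_n,\omega)\asymp1$. The constants do not depend on $T$. Since $\sum\chi_n^2=1$, the second term of \eqref{lin} bounds $\int_{-T}^TE^\F$. Hence $E^\F\in L^1$, and so $\hat\psi\in\F L^1$.

Next we claim that
\begin{equation}\label{unweighted}
\sup_n\int\Lambda(\omega,n)\,d\nu(\omega)<\infty .
\end{equation}
On the intervals $J_j$ with $(j,n)$ not low, we have $W(\omega,\omega_n)\gtrsim1$, and \eqref{lin} applies. On the low intervals, \eqref{Lam} gives $\Lambda(\omega,n)\lesssim\int_{Z_j}E^\F$. The sets $Z_j$ have bounded overlap, by the proof of Lemma \ref{L:sums}. This proves \eqref{unweighted}.

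It follows that $\|m[\hat\psi\,\overline v]\|_\M\lesssim\|v\|_\F$ for all $v\in\F L^1$. Taking $v=\hat\psi$ shows that $m_\psi$ is bounded, so $\psi$ is admissible. Now approximate $\hat\psi$ in $\F L^1$ by some $v\in C_c^\infty$, and then mollify $\hat\psi\,\overline v$. By \eqref{Mcpt}, $m_\psi$ is a limit in $\M$ of functions $m_0$ with $m_0'/\beta\in L^\infty$.

Let $c=\inf m_\psi>0$, and choose such an $m_0$ with $\|m_\psi-m_0\|_\M\le c/4$. Then $|m_0|\ge3c/4$, and \eqref{Mlip} gives $\|m_0^{-j-1}\|_\M\lesssim(j+1)(3c/4)^{-j}$. So the series $\sum_{j\ge0}(m_0-m_\psi)^jm_0^{-j-1}$ converges in $\M$ to $1/m_\psi$.

Finally,
\[
\|m_\psi^{-\kappa}u_\omega\overline{u_\eta}\|_\F\le\|m_\psi^{-\kappa}\|_\M\sum_n\Lambda(\omega,n)\Lambda(\eta,n),
\]
and $W(\omega,\eta)\le W(\omega,\omega_n)W(\omega_n,\eta)$. By \eqref{lin}, the expression \eqref{Knorm} is bounded in $\eta$.
\end{proof}

\subsection{The optimal exponents}

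\begin{proof}[Proof of Corollary \ref{C:sharp}]
We have $N(\br\cdot^{-r})<\infty$ for $r>1+\sigma$, since
\[
\sqrt t\int_0^\infty\br{t+u}^{-r}u^{-1/2}du\lesssim1\qquad(r>1).
\]
So the positive part of (a) follows from Theorem \ref{T:suff}. For the endpoint, let $\hat\psi=\br\cdot^{-1-\sigma}*\hat g_0$. Then $\psi$ has compact support, $|\hat\psi^{(k)}|\lesssim\br\cdot^{-1-\sigma}$, and $\hat\psi\asymp\br\cdot^{-1-\sigma}$. Thus (i) fails, and Theorem \ref{T:compact} applies.

For the B-spline, $|\hat\psi(\xi)|=|\sin(\pi\xi)/(\pi\xi)|^n$. So (i) holds exactly when $n>1+\sigma$, which proves (b).

For (c), let $b\ge\max\{\sigma,1/2\}$ and $\psi\in M^1_b$. Then $E=E^\F$ satisfies $N(E)<\infty$. We have $W(\omega_n,\omega)\asymp\theta^{1/2}w_s$ and $W(\omega,\omega_n)\asymp\theta^{-1/2}w_s$. So \eqref{Lam} gives
\[
W(\omega_n,\omega)\Lambda(\omega,n)\lesssim\sum_l\Gamma_Ew_s,\qquad
\beta(\omega)W(\omega,\omega_n)\Lambda(\omega,n)\lesssim\int\Gamma_Ew_s\,dx .
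\]
Now \eqref{lin} follows from Lemma \ref{L:sums}(a) and \eqref{row}.

If $b<\sigma$, the endpoint example in (a) lies in $M^1_b$. If $b<\gamma<1/2$, then $g_0(x)\sum_{j\ge0}2^{-j\gamma}e^{2\pi i2^jx}$ lies in $M^1_b$. For this window the second term of $N(|\hat\psi|)$ is $\gtrsim2^{(1/2-\gamma)j}$ for every $j$, as one sees by taking $t=2^j$. In both cases (iii) fails.
\end{proof}

\begin{remark}
The oscillation estimate of \cite[Theorem 5.9]{SBDB} also holds for $r>1+\sigma$ under the assumptions of Corollary \ref{C:sharp}(a). To see this, let $E^\delta=\sup_UE_{\psi-U\psi}$, where $U$ runs through the operators \eqref{U}. Then $E^\delta\lesssim\br\cdot^{-r}$, and $E^\delta\to0$ pointwise as $\delta\to0$. Hence $E^\delta\le o(1)\br\cdot^{-r'}$ for $1+\sigma<r'<r$, and $N(E^\delta)\to0$. With the phases from Step 1, the oscillation of $K^1_\psi(z,\cdot)$ over $B_\delta(z')$ is at most a constant times
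\[
\sum_{y,y'}\Gamma_{E_\psi}(z,y)\,|\mathbf A^{-1}(y',y)|\,\Gamma_{E^\delta}(z',y').
\]
By Lemma \ref{L:sums}(a) and \eqref{row}, the weighted row and column integrals of this kernel are $\lesssim N(E^\delta)$.
\end{remark}

\end{document}
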